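\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Yau's conjecture for complete Reinhardt domains in $\C^2$]{Yau's conjecture for complete Reinhardt domains in $\C^2$ with arbitrary boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded pseudoconvex complete Reinhardt domain in $\C^2$ whose Bergman metric is Einstein is a ball or a bidisk, up to a scaling of the coordinates. No regularity is assumed at any boundary point.
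\end{abstract}
\maketitle

\section{Introduction}

A bounded pseudoconvex domain carries two canonical K\"ahler metrics: the Bergman metric, and the complete K\"ahler--Einstein metric of Cheng--Yau \cite{CY} and Mok--Yau \cite{MY}. Yau \cite{Yau} conjectured that they coincide only on homogeneous domains. For smoothly bounded strongly pseudoconvex domains, this is Cheng's conjecture that the ball is the only example. It was proved by Fu--Wong \cite{FW} and Nemirovski--Shafikov \cite{NS} in dimension two, and by Huang--Xiao \cite{HX} in general.

The smoothly bounded case has since been settled. Fu--Wong \cite{FW} treated complete Reinhardt domains of finite type in $\C^2$, Savale--Xiao \cite{SX} all domains of finite type in $\C^2$, and Hsiao--Huang--Li \cite{HHL} real analytic boundaries. Yuan \cite{Yuan} treated smooth Reinhardt domains, bounded or not. Very recently, Hsiao--Huang--Li--Shao \cite{HHLS} proved the conjecture for all bounded pseudoconvex domains with $C^\infty$ boundary. For non-smooth domains, Huang--James--Li \cite{HJL} showed that a strongly pseudoconvex polyhedral corner prevents the Bergman metric from being Einstein. Their paper is the starting point of this one.

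All these results concern domains with a strongly pseudoconvex boundary point, which fixes the value of the Bergman invariant, and the ball is the only model that occurs. Yau's conjecture itself makes no such assumption, and its remaining cases may behave differently. A counterexample in $\C^4$ with no strongly pseudoconvex point has been proposed by Bakkacha, as reported in \cite[\S1.1]{HHLS}. Here we prove the conjecture for the class considered by Fu and Wong, with every hypothesis on the boundary removed.

\begin{theorem}\label{main}
Let $\Omega\subset\C^2$ be a bounded pseudoconvex complete Reinhardt domain. The Bergman metric of $\Omega$ is Einstein if and only if, after multiplying the coordinates by positive constants, $\Omega$ is the unit ball or the unit bidisk.
\end{theorem}

The logarithmic image of $\partial\Omega$ is merely a convex curve. It may have segments, a dense set of corners, or singular continuous curvature. In the last case, rescaling at a boundary point may only reproduce an equally rough curve. Our main task is therefore to extract some regularity from the curvature equation. For this, its trace is enough.

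\begin{theorem}\label{regularity}
Let $\Omega$ be as in Theorem \ref{main}, and suppose that its Bergman metric has constant scalar curvature. Then either $\Omega$ is a bidisk, or $\partial\Omega$ is real analytic and strongly pseudoconvex near some point.
\end{theorem}

Together with a theorem of Ebenfelt--Ganguly \cite{EG}, which is not needed for Theorem \ref{main}, this gives the following.

\begin{corollary}\label{csc}
Theorem \ref{main} remains true with ``is Einstein'' replaced by ``has constant scalar curvature''.
\end{corollary}

We use three ideas from earlier work. The passage from one strongly pseudoconvex point to the ball is Yuan's moment inequality \cite{Yuan}. The use of the Cauchy--Kovalevskaya theorem to continue a holomorphic solution across a non-characteristic boundary goes back to Zerner \cite{Ze}. The link between off-diagonal behavior of reproducing kernels and complex zeros of a Laplace transform comes from Christ--Geller \cite{CG}. Christ \cite{Ch} used it to deduce analyticity of a smooth translation invariant weight from exponential decay of its Bergman kernels. Proposition \ref{analytic} below is a relative of his theorem. It assumes no smoothness, and uses information near a single off-diagonal point.

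The proof runs as follows. In logarithmic coordinates, the Bergman kernel is a periodic holomorphic function $F$ on a tube domain, and the curvature condition is a holomorphic differential equation for $F$. Over each point of the logarithmic boundary lies a real two-torus. We show that $F$ has good boundary values almost everywhere on a suitable such torus, and that the equation continues $F$ across almost all of it. If the normal has irrational slope, the tangent line winds densely around the torus. Hence the singularity of $F$ on the diagonal lies between two regular points of that line. This allows us to construct an approximate holomorphic reciprocal of the moment function of $\Omega$, which forces the support function of the logarithmic image to be real analytic.

The dimension matters in the last step, where two points suffice to enclose the origin of a line. We do not settle the conjecture for rough Reinhardt domains in higher dimensions, or for general domains in $\C^2$.

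\section{Preliminaries}

From now on, $\Omega\subset\C^2$ is a bounded pseudoconvex complete Reinhardt domain. Equivalently, it is a bounded pseudoconvex Reinhardt domain containing the origin; see \cite{JP} for the standard facts on such domains. Write $K$ for the Bergman kernel on the diagonal, and put
\[
g_{j\bar k}=\partial_j\partial_{\bar k}\log K,\qquad
R_{j\bar k}=-\partial_j\partial_{\bar k}\log\det g,\qquad
J=\frac{\det g}{K}.
\]
The metric is Einstein if $R_{j\bar k}$ is a constant multiple of $g_{j\bar k}$. Its scalar curvature $S$ is the trace of $R_{j\bar k}$ with respect to $g$. The letters $c,C$ denote positive constants which may change from line to line.

\begin{proposition}[{\cite[Corollary 2]{KY}; see also \cite[\S3]{HJL}}]\label{limits}
At a $C^2$ strongly pseudoconvex boundary point of $\Omega$, the function $J$ tends to $9\pi^2/2$, and the Ricci curvature in any fixed direction tends to $-1$.
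\end{proposition}

We include the short proof of the next result, to make clear that it needs no smoothness.

\begin{proposition}[{Yuan \cite[\S4]{Yuan}}]\label{moment}
One has $J(0)\le 9\pi^2/2$. If equality holds, then $\Omega$ is the unit ball after a scaling of the coordinates.
\end{proposition}

\begin{proof}
Let $D=\{(|z_1|^2,|z_2|^2):z\in\Omega\}$. Scale the coordinates so that $\int_Dx_j\,dx=|D|$ for $j=1,2$. The monomials are orthogonal, so $K(0)=1/(\pi^2|D|)$ and $g(0)$ is the identity matrix. Hence
\[
\pi^{-2}J(0)=|D|=\int_D(3-x_1-x_2)\,dx\le\int_{[0,\infty)^2}(3-x_1-x_2)_+\,dx=\frac92 .
\]
If equality holds, $\Omega$ differs from $\{|z|^2<3\}$ by a null set. The two logarithmic images are open and convex, so they coincide, and so do the domains.
\end{proof}

Let $Q=(0,\infty)^2$, $\Lambda=Q\cap\Z^2$, and
\[
G=\{v\in\R^2:(e^{v_1/2},e^{v_2/2})\in\Omega\}.
\]
Then $G$ is open and convex, $\overline G-Q\subset G$, and both coordinates are bounded above on $G$. Define the support function and the moment function by
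\[
h(\beta)=\sup_{v\in G}\beta\cdot v\quad(\beta\in\overline Q),\qquad
m(\beta)=\int_Ge^{\beta\cdot v}\,dv\quad(\Re\beta\in Q).
\]
A point $v$ lies in $G$ exactly when $\beta\cdot v<h(\beta)$ for all $\beta\in\overline Q\setminus\{0\}$. The function $m$ is holomorphic and $|m(\beta)|\le m(\Re\beta)$. For $\beta\in Q$, we have $R^{-1}\log m(R\beta)\to h(\beta)$ as $R\to\infty$. Integrating over the quadrants $v-Q$ with $v\in G$ gives
\begin{equation}\label{lower}
\frac1{m(\beta)}\le|\beta|^2e^{-h(\beta)},\qquad\beta\in Q.
\end{equation}
Thus
\[
F(u)=\sum_{\beta\in\Lambda}\frac{e^{\beta\cdot u}}{m(\beta)}
\]
is holomorphic and $2\pi i\Z^2$-periodic on the tube $\mathcal T=G+i\R^2$.

Since $\|z^\alpha\|^2=\pi^2m(\alpha_1+1,\alpha_2+1)$, we have $F(u)=\pi^2|z_1z_2|^2K(z)$ when $u_j=\log|z_j|^2$. Put $\varphi=\log F$. In the coordinates $\log z_j$, the Bergman metric is the positive definite Hessian $D^2\varphi$. Writing $(\varphi^{jk})$ for its inverse, we get
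\begin{equation}\label{scalar}
S=-\sum_{j,k}\varphi^{jk}\frac{\partial^2}{\partial u_j\partial u_k}\log\det D^2\varphi\qquad\text{on }G.
\end{equation}
The right side is invariant under linear changes of $u$, and is rational in the derivatives of $F$. If $S$ is constant, then \eqref{scalar} therefore holds at every point of $\mathcal T$ where $F\ne0$ and $\det D^2\varphi\ne0$.

Given a unit vector $\nu\in Q$, choose a unit vector $\tau\perp\nu$ and write
\[
u=s\nu+t\tau,\qquad\beta=\xi\nu+\eta\tau,\qquad m(\xi,\eta)=m(\beta).
\]
Then $\beta\cdot u=\xi s+\eta t$. Also, $|\beta|\le C\xi$ on $\overline Q$ and $\xi\ge1$ on $\Lambda$. The \emph{face} $\{v\in\overline G:\nu\cdot v=h(\nu)\}$ is a point or a compact segment. Scaling $z_1,z_2$ translates $G$. Hence, whenever $\nu$ is fixed, we may and do assume that this face is
\[
\{t\tau:|t|\le L\},\qquad L=L(\nu)\ge0 .
\]
With this normalization, $h\ge0$, $h(\nu)=0$, and $s<0$ on $G$.

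\begin{definition}
We call $\nu$ \emph{irrational} if $\nu_1/\nu_2\notin\mathbb Q$. We call $\nu$ \emph{admissible} if, in the above normalization, $h(\nu+\lambda\tau)\ge c\lambda^2$ for all small real $\lambda$.
\end{definition}

If $L>0$, then $h(\nu+\lambda\tau)\ge L|\lambda|$, so $\nu$ is admissible. By convexity and homogeneity, every admissible $\nu$ satisfies
\begin{equation}\label{adm}
h(\beta)\ge c\,\eta^2/\xi,\qquad\beta\in\overline Q\setminus\{0\}.
\end{equation}

\begin{lemma}\label{choice}
Suppose that $L(\nu)=0$ for every unit vector $\nu\in Q$, and that $\Omega$ is not a bidisk. Then some $\nu$ is both irrational and admissible.
\end{lemma}

\begin{proof}
Since the faces are points, the convex function $x\mapsto h(x,1-x)$ is $C^1$ on $(0,1)$. Let $f$ be its derivative. If $f$ were constant, $h$ would be linear, $G$ a quadrant, and $\Omega$ a bidisk. So $f$ has a strictly increasing right inverse, defined on a nontrivial interval.

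By Lebesgue's theorem, this inverse has a finite derivative at almost every point. If $x$ is its value at such a point, monotonicity gives $|f(x')-f(x)|\ge c|x'-x|$ for $x'$ near $x$. The direction of $(x,1-x)$ is then admissible. There are uncountably many such $x$, so we can take $x$ irrational.
\end{proof}

\section{Continuation of the Bergman kernel across the boundary}

In this section $\nu$ is admissible. We first estimate $F$ near $i\R^2\subset\partial\mathcal T$, with no assumption on the curvature. Fix $\xi_0\ge1$ so large that $\beta_1,\beta_2\ge c\xi$ on
\[
W=\{\xi\ge\xi_0,\ |\eta|\le2\xi^{2/3}\}.
\]

\begin{lemma}\label{symbol}
On $W$, one has $|\partial_\xi^j\partial_\eta^l(1/m)|\le C_{jl}\,\xi^{-j/3}/m$ for all $j,l\ge0$.
\end{lemma}

\begin{proof}
Give $G$ the probability measure $e^{\beta\cdot v}dv/m(\beta)$, and put $Y=h(\beta)-\beta\cdot v$. The density of $Y$ is proportional to $e^{-y}w(y)$, where $w(y)$ is the length of the chord $G\cap\{Y=y\}$. The function $w$ is positive and concave on $(0,\infty)$. Hence it is nondecreasing and $w(y)\le\max(1,y)\,w(1)$. It follows that each moment of $Y$ is bounded independently of $\beta$.

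Let $v=s\nu+t\tau\in G$. Since $\beta\cdot v\ge-Y$ and $v_1,v_2\le C$, we have $|v|\le C(1+Y)$. Since $s<0$, we also have $\xi|s|\le|\eta t|+Y$. So $|s|\le C\xi^{-1/3}(1+Y)$ when $\beta\in W$. Now $m^{-1}\partial_\xi^j\partial_\eta^lm$ is the mean of $s^jt^l$, and is therefore $O(\xi^{-j/3})$. The lemma follows by the chain rule.
\end{proof}

For $\theta\in[0,2\pi]^2$, put
\[
d(\theta)=\inf_{k\in\Z^2}(1+|k|)^3\,|\nu\cdot(\theta+2\pi k)|.
\]
This function is bounded, and $\{d<\delta\}$ has measure at most $C\delta$. Thus $d>0$ almost everywhere and $\log d$ is integrable.

\begin{lemma}\label{bounded}
For every $M\ge1$ there is $\varepsilon_M>0$ with the following property. Let $0<\varepsilon\le\varepsilon_M$, and let $u=-\varepsilon\nu+t\tau$ with $t\in\C$, $|t|\le M\varepsilon$. Then $u\in\mathcal T$ and
\[
|\partial^\alpha F(u+i\theta)|\le C\,d(\theta)^{-30},\qquad|\alpha|\le5,
\]
with $C$ independent of $M,\varepsilon,t,\theta$.
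\end{lemma}

\begin{proof}
Take $\varepsilon_M\le1/M$ so small that, by \eqref{adm},
\[
\Re\beta\cdot u\le-\varepsilon\xi+M\varepsilon|\eta|
\le-\frac{\varepsilon\xi}2+\frac{M^2\varepsilon\eta^2}{2\xi}
\le-\frac{\varepsilon\xi}2+\frac{h(\beta)}2
\]
on $\overline Q\setminus\{0\}$. Then $u\in\mathcal T$, and \eqref{lower} gives
\begin{equation}\label{term}
|\beta^\alpha e^{\beta\cdot u}|/m(\beta)\le C\xi^7e^{-\varepsilon\xi/2}e^{-h(\beta)/2}.
\end{equation}
Let $\chi=\chi_0(\eta\xi^{-2/3})\chi_1(\xi)$ be a smooth cutoff, supported in $W$ and equal to $1$ where $\xi\ge2\xi_0$ and $|\eta|\le\xi^{2/3}$. Where $\chi\neq1$, either $\xi\le2\xi_0$ or $h(\beta)\ge c\xi^{1/3}$. So the part of the series for $\partial^\alpha F$ weighted by $1-\chi$ is uniformly bounded.

For the other part, put $f(\beta)=\chi(\beta)\beta^\alpha e^{\beta\cdot u}/m(\beta)$, a Schwartz function on $\R^2$. We have $|t|\le1$ and $\varepsilon^je^{-\varepsilon\xi/2}\le C_j\xi^{-j}$. Hence Lemma \ref{symbol} and \eqref{term} give
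\[
|\partial_\xi^j\partial_\eta^lf|\le C_{jl}\,\xi^{7-j/3}.
\]
The right side is integrable on $W$ when $j\ge30$. Integration by parts yields
\[
\Big|\int f(\beta)e^{i\beta\cdot y}\,d\beta\Big|\le C|\nu\cdot y|^{-30}(1+|y|)^{-93}.
\]
By Poisson summation, $\sum_{\beta\in\Z^2} f(\beta)e^{i\beta\cdot\theta}$ is the sum of these integrals over $y\in\theta+2\pi\Z^2$. It is thus bounded by $Cd(\theta)^{-30}\sum_k(1+|k|)^{-3}$.
\end{proof}

Call $\theta\in\R^2$ \emph{regular} if there is a holomorphic function on a ball $B$ centered at $i\theta$ which agrees with $F$ on $B\cap\mathcal T$. The regular points form an open, $2\pi\Z^2$-periodic set.

\begin{proposition}\label{extension}
Suppose that $S$ is constant and $\nu$ is admissible. Then almost every $\theta$ is regular.
\end{proposition}

\begin{proof}
Put $u_\varepsilon=i\theta-\varepsilon\nu$. If $d(\theta)>0$, Lemma \ref{bounded} shows that the derivatives of $F$ of order at most $4$ at $u_\varepsilon$ converge as $\varepsilon\to0$. We first check that the limits are almost always non-characteristic.

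The function
\[
H=F\cdot(F^2\varphi_{tt})\cdot(F^4\det D^2\varphi)
\]
is a product of three polynomials in the $2$-jet of $F$. It is holomorphic and periodic on $\mathcal T$, and positive on $G$. Hence
\[
\varepsilon\longmapsto\int_{[0,2\pi]^2}\log|H(i\theta-\varepsilon\nu)|\,d\theta
\]
is finite and convex on $(0,\infty)$, so it is bounded below near $0$. By Lemma \ref{bounded}, the integrand is at most $C+C|\log d(\theta)|$ for small $\varepsilon$. Fatou's lemma shows that $\lim H(u_\varepsilon)\ne0$ for almost every $\theta$. Fix such a $\theta$ with $d(\theta)>0$. Then $F$, $\varphi_{tt}$ and $\det D^2\varphi$ have nonzero limits along $u_\varepsilon$.

In the coordinates $(s,t)$, equation \eqref{scalar} is linear in the fourth derivatives of $\varphi$. The coefficient of $\varphi_{ssss}$ is $-(\varphi_{tt}/\det D^2\varphi)^2$. So the equation can be written as
\begin{equation}\label{CK}
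\varphi_{ssss}=\Phi\big((\partial^\alpha\varphi)_{2\le|\alpha|\le4,\ \alpha\ne(4,0)}\big),
\end{equation}
where $\Phi$ is holomorphic near the limiting jet.

Fix $M\ge1$ and put $\rho=M\varepsilon$. By Lemma \ref{bounded}, for small $\varepsilon$ the function $F$ stays close to its nonzero limit on the disk $\{u_\varepsilon+t\tau:|t|\le\rho\}$. So a branch $\varphi$ of $\log F$ is defined near this disk, and its fifth derivatives are uniformly bounded on it. Let $\Pi_\varepsilon$ be the Taylor polynomial of degree $4$ of $\varphi$ at $u_\varepsilon$, and set
\[
\psi(s,t)=\rho^{-4}(\varphi-\Pi_\varepsilon)\big(u_\varepsilon+\rho(s\nu+t\tau)\big).
\]
The Cauchy data $\partial_s^j\psi(0,t)$, $0\le j\le3$, are holomorphic and $O(\rho)$ on $|t|<1$. Substituting $\partial^\alpha\varphi=\partial^\alpha\Pi_\varepsilon+\rho^{4-|\alpha|}\partial^\alpha\psi$ in \eqref{CK} gives an equation in Kovalevskaya form,
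\[
\psi_{ssss}=\Phi_\varepsilon\big(s,t,(\partial^\alpha\psi)_{2\le|\alpha|\le4,\ \alpha\ne(4,0)}\big).
\]
As $\varepsilon\to0$, the terms $\partial^\alpha\Pi_\varepsilon$ tend to the limiting jet, uniformly for $|s|,|t|\le1$. Thus there are a polydisk about $0$ and a constant, both independent of $M$, such that $\Phi_\varepsilon$ is holomorphic on that polydisk and bounded by that constant once $\varepsilon$ is small enough in terms of $M$.

The radius of convergence in the Cauchy--Kovalevskaya theorem depends only on such bounds. Hence there is $r_0>0$, independent of $M$, such that $\psi$ extends holomorphically to $|s|,|t|<r_0$ for all sufficiently small $\varepsilon$. Choose $M>1/r_0$. Then the germ of $F=e^\varphi$ at $u_\varepsilon$ extends to the bidisk of radius $r_0\rho>\varepsilon$ about $u_\varepsilon$, which contains $i\theta$. The intersection of this bidisk with $\mathcal T$ is convex, so the extension agrees with $F$ on all of it.
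\end{proof}

\section{Analyticity of the support function}

This section uses no curvature assumption.

\begin{proposition}\label{analytic}
Suppose that $\nu$ is irrational, that $L(\nu)=0$, and that there is a regular point. Then $\lambda\mapsto h(\nu+\lambda\tau)$ is real analytic near $0$.
\end{proposition}

\begin{proof}
Both halves of the line $\R\tau$ are dense modulo $2\pi\Z^2$. So there are $T_-<0<T_+$ such that $T_\pm\tau$ are regular. Put $T=\max|T_\pm|$. Fix $r\in(0,1)$ such that $F$ has bounded holomorphic extensions to the two bidisks
\[
\{|s|<2r,\ |t-iT_\pm|<2r\}.
\]
Since $\nu$ is irrational, we can fix $\omega\in(0,r/8)$ such that
\begin{equation}\label{gap}
k\in\Z^2\setminus\{0\},\quad|2\pi k\cdot\tau|\le T+1
\quad\Longrightarrow\quad|2\pi k\cdot\nu|\ge4\omega .
\end{equation}
Put $\delta=r^2/1000$. We take $0<\lambda_0\le\omega/(T+1)$, to be decreased below. Unless stated otherwise, $\lambda$ is real with $|\lambda|\le\lambda_0$, and $x=\eta-\lambda\xi$. The letter $R$ denotes a large parameter, and $\approx$ means equality up to $O(e^{-cR})$, uniformly in $\lambda$.

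We will approximate $1/(R^2m(R,\lambda R))$ by a function of $\lambda$ which is holomorphic on a disk independent of $R$.

\medskip
\emph{Step 1. The reciprocal of $m$ along a ray.} Slicing $G$ as in Lemma \ref{symbol}, we have for $\xi>0$
\begin{align*}
\xi^2e^{-\xi h(\nu+\lambda\tau)}m(\xi,\lambda\xi)
&=\xi^2\int_0^\infty e^{-\xi\sigma}w(\sigma)\,d\sigma\\
&=\xi w(0+)+\xi\int_0^\infty e^{-\xi\sigma}w'(\sigma)\,d\sigma,
\end{align*}
where $w$ is positive, concave and independent of $\xi$. Since $w'$ is nonnegative and nonincreasing, this is a Bernstein function of $\xi$. The reciprocal of a nonzero Bernstein function is completely monotone, hence is the Laplace transform of a positive measure on $[0,\infty)$; see \cite[Chapters 1 and 3]{SSV}. As $h\ge0$, it follows that
\[
\frac1{\xi^2m(\xi,\lambda\xi)}=\int_{[0,\infty)}e^{-\xi\sigma}\,dU_\lambda(\sigma),\qquad U_\lambda\ge0.
\]
Letting $\xi\to0$ in \eqref{lower} shows that $U_\lambda$ has mass at most $2$. Set $G_\delta=G\cap\{|v|<\delta\}$, and define the truncations
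\[
q(\xi)=\int_{[0,\delta]}e^{-\xi\sigma}\,dU_\lambda(\sigma),\qquad
m_\delta(\beta)=\int_{G_\delta}e^{\beta\cdot v}\,dv .
\]
Then
\begin{equation}\label{q}
q(\xi)=\frac1{\xi^2m(\xi,\lambda\xi)}+O(e^{-\delta\xi}),\qquad\xi>0.
\end{equation}

Because $L=0$, compactness and convexity give $s\le-c|v|$ for $v=s\nu+t\tau\in G\setminus G_\delta$. Hence there is $\lambda_1>0$ such that the region $\{\xi\ge1,\ |\eta|\le\lambda_1\xi\}$ lies in $Q$, and $m-m_\delta=O(e^{-c\xi})$ on it. By \eqref{lower},
\begin{equation}\label{trunc}
m_\delta/m=1+O(e^{-c\xi}),\qquad\xi\ge1,\ |\eta|\le\lambda_1\xi .
\end{equation}
Take $\lambda_0\le\lambda_1/2$. Since $m_\delta(\xi,\lambda\xi)\le Ce^{\delta|\lambda|\xi}$, equations \eqref{q} and \eqref{trunc} give, for $\xi\ge1$,
\begin{equation}\label{inverse}
\xi^2q(\xi)\,m_\delta(\xi,\lambda\xi)=1+O(e^{-c\xi}),\qquad
m(\xi,\lambda\xi)\le Ce^{\delta|\lambda|\xi}.
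\end{equation}

\medskip
\emph{Step 2. The approximating function.} Put
\[
a(\xi)=\frac{e^{-(\xi-R)^2/R}}{2\pi}\int_{-\omega}^{\omega}e^{i(\xi-R)y}\,dy,\qquad
b(x)=\frac{e^{-x^2/R}}{2\pi}\int_{T_-}^{T_+}e^{ixy}\,dy,
\]
and
\[
A_R(\lambda)=\sum_{\beta\in\Lambda}\frac{a(\xi)\,b(\eta-\lambda\xi)}{\xi^2m(\beta)} .
\]
For complex $\lambda$ with $|\lambda|<1/2$, we have $|b(\eta-\lambda\xi)|\le Ce^{\xi^2/(4R)+T\xi/2}$. Also $|a(\xi)|\le Ce^{R-\xi^2/(2R)}$ and $1/(\xi^2m)\le C$. Therefore
\begin{equation}\label{growth}
A_R\text{ is holomorphic and }|A_R|\le e^{CR}\text{ on }\{|\lambda|<1/2\}.
\end{equation}

Return to real $\lambda$. By \eqref{inverse} and the Gaussian factors,
\[
A_R(\lambda)\approx\sum_{\beta\in\Lambda}a(\xi)b(x)q(\xi)\frac{m_\delta(\xi,\lambda\xi)}{m(\beta)}\approx A'+A'',
\]
where
\begin{align*}
A'&=\sum_{\beta\in\Z^2}a(\xi)b(x)q(\xi),\\
A''&=\sum_{\beta\in\Lambda}a(\xi)b(x)q(\xi)\,\frac{m_\delta(\xi,\lambda\xi)-m_\delta(\xi,\eta)}{m(\beta)}.
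\end{align*}
For the second $\approx$, we use \eqref{trunc} on $\{\xi\ge R/2,\ |\eta|\le\lambda_1\xi\}$. Outside this region, $(\xi-R)^2+x^2\ge cR^2$. The lattice points there contribute $O(e^{-cR})$, because $0\le m_\delta/m\le1$ on $\Lambda$ and $q(\xi)\le2e^{(\xi-R)^2/(2R)}$ for all real $\xi$.

\medskip
\emph{Step 3. We have $A'\approx q(R)$.} Write $\hat f(y)=\int f(x)e^{-ixy}\,dx$. By Poisson summation,
\[
A'=\sum_{k\in\Z^2}\widehat{aq}(y_1)\,\hat b(y_2),\qquad
y_1=2\pi k\cdot(\nu+\lambda\tau),\quad y_2=2\pi k\cdot\tau .
\]
The two Fourier transforms are
\begin{align*}
\hat b(y)&=\sqrt{\frac R{4\pi}}\int_{T_-}^{T_+}e^{-R(y-y')^2/4}\,dy',\\
\widehat{aq}(y)&=\int_{[0,\delta]}e^{-R(\sigma+iy)}\sqrt{\frac R{4\pi}}\int_{-\omega}^{\omega}e^{R(\sigma+iy-iy')^2/4}\,dy'\,dU_\lambda(\sigma).
\end{align*}
Each normalized Gaussian integral would equal $1$ if it were taken over $\R$. Since $-\sigma+\sigma^2/4\le0$ on $[0,\delta]$, we obtain $\hat b(0)\approx1$ and $\widehat{aq}(0)\approx q(R)$. For the same reason,
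\[
|\widehat{aq}(y_1)\,\hat b(y_2)|\le2\exp\Big(-\frac R4\operatorname{dist}\big((y_1,y_2),[-\omega,\omega]\times[T_-,T_+]\big)^2\Big).
\]
By \eqref{gap} and the choice of $\lambda_0$, this distance is bounded below for $k\ne0$, and hence is at least $c|k|$. So the terms with $k\neq0$ add up to $O(e^{-cR})$.

\medskip
\emph{Step 4. We have $A''\approx0$.} This is where the regular points enter. Note that
\begin{gather*}
m_\delta(\xi,\lambda\xi)-m_\delta(\xi,\eta)=-x\int_{G_\delta}\int_0^1t\,e^{\xi(s+\lambda t)+x\vartheta t}\,d\vartheta\,ds\,dt,\\
x\,b(x)=\frac{e^{-x^2/R}}{2\pi i}\big(e^{iT_+x}-e^{iT_-x}\big).
\end{gather*}
Insert these formulas, and the integrals defining $a$ and $q$, into $A''$. This expresses $A''$ as an integral, against a complex measure of uniformly bounded total variation, of the sums
\[
I=\sum_{\beta\in\Lambda}e^{-((\xi-R)^2+x^2)/R}\,\frac{e^{\xi\gamma_1+x(\gamma_2+iT_\pm)}}{m(\beta)} .
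\]
Here $\gamma_1=s+\lambda t-\sigma+iy$ and $\gamma_2=\vartheta t$, so that
\[
|\Re\gamma_1|\le3\delta,\qquad|\Im\gamma_1|\le\omega,\qquad\gamma_2\in[-\delta,\delta].
\]
It suffices to show that $I\approx0$ uniformly in $\gamma=(\gamma_1,\gamma_2)$. Define
\[
\Psi(\zeta)=F\big((\zeta_1-\lambda(\zeta_2+iT_\pm))\,\nu+(\zeta_2+iT_\pm)\,\tau\big).
\]
For $\Re\zeta_1\le-\delta$ and $\Re\zeta_2=0$, it is given by the absolutely convergent series $\sum_\Lambda e^{\xi\zeta_1+x(\zeta_2+iT_\pm)}/m(\beta)$, and is bounded by $F(-\delta\nu)$. By the choice of $r$ and $\lambda_0$, it also extends holomorphically to $|\zeta_1|,|\zeta_2|<r$, with a uniform bound.

On any vertical line, $e^{-X^2/R}=\sqrt{R/(4\pi)}\int e^{X\zeta+R\zeta^2/4}\,d\Im\zeta$. Using this for $X=\xi-R$ and for $X=x$, we get
\[
I=\frac R{4\pi}\int_{\R^2}\Psi(\gamma+\zeta)\,e^{R E(\zeta)}\,dy,\qquad
E(\zeta)=-\zeta_1+\frac{\zeta_1^2+\zeta_2^2}4,
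\]
where $\zeta_1=-4\delta+iy_1$ and $\zeta_2=-\gamma_2+iy_2$. For each $y_2$ with $|y_2|\le r/4$, replace the part $|y_1|\le r/4$ of the $\zeta_1$-contour by the other three sides of the rectangle
\[
-4\delta\le\Re\zeta_1\le r/4,\qquad|\Im\zeta_1|\le r/4 .
\]
Cauchy's theorem applies, since $|\gamma_j+\zeta_j|<r$ on this rectangle for $j=1,2$. On its right side, $\Re E\le-r/8$. Everywhere else on the new contour we have $|\Im\zeta|\ge r/4$, and so
\[
\Re E\le5\delta-\tfrac14|\Im\zeta|^2\le-\tfrac18|\Im\zeta|^2 .
\]
Since $\Psi(\gamma+\zeta)$ is uniformly bounded on the contour, $I\approx0$.

\medskip
\emph{Step 5. Conclusion.} Steps 2--4 and \eqref{q} give $A_R(\lambda)\approx1/(R^2m(R,\lambda R))$. Decreasing $\lambda_0$ does not affect the constants in this estimate. By the second bound in \eqref{inverse}, we can therefore arrange that
\[
f_R(\lambda):=R^2m(R,\lambda R)\,A_R(\lambda)-1=O(e^{-cR}),\qquad-\lambda_0\le\lambda\le\lambda_0 .
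\]
By \eqref{inverse} and \eqref{growth}, $f_R$ is holomorphic and $O(e^{CR})$ on the complex disk $|\lambda|\le\lambda_0$. Apply the two-constants theorem in each half-disk. The harmonic measure of the diameter tends to $1$ at the origin. So there is a disk $\Delta$ about $0$, independent of $R$, on which $|f_R|\le1/2$ for all large $R$.

In particular, $m(R,\lambda R)$ has no zeros in $\Delta$. The functions $R^{-1}\log m(R,\lambda R)$, taken real on the real axis, are thus holomorphic on $\Delta$. Their real parts are uniformly bounded above, and on the real axis they converge to $h(\nu+\lambda\tau)$. By Montel's theorem, this limit extends holomorphically to $\Delta$.
\end{proof}

\section{Bergman--Einstein metrics on complete Reinhardt domains}

It remains to exclude segments in $\partial G$ with normal in $Q$. For $L>0$, put
\[
\ell(\eta)=\int_{-L}^Le^{\eta t}\,dt,\qquad
\kappa(t)=\int_\R\frac{e^{\eta t}}{\ell(\eta)}\,d\eta=\Big(\frac\pi{2L}\Big)^2\sec^2\frac{\pi t}{2L},\quad|\Re t|<L.
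\]

\begin{lemma}\label{flatlimit}
Suppose that $L=L(\nu)>0$. Then, locally uniformly for $\Re s<0$ and $|\Re t|<L$,
\[
\lim_{\varepsilon\to0}\varepsilon^2F(\varepsilon s\nu+t\tau)=\frac{\kappa_\nu(t)}{s^2},\qquad
\kappa_\nu(t)=\sum_{k\in\Z^2,\ k\cdot\nu=0}\kappa(t+2\pi i\,k\cdot\tau).
\]
\end{lemma}

\begin{proof}
For $\sigma>0$, the interval $I(\sigma)=\{t:-\sigma\nu+t\tau\in G\}$ contains $[-L,L]$, has length $O(1+\sigma)$, and shrinks to $[-L,L]$ as $\sigma\to0$. Hence
\[
\xi\,m(\xi,\eta)=\int_0^\infty e^{-y}\int_{I(y/\xi)}e^{\eta t}\,dt\,dy
\]
is at least $\ell(\eta)$, and tends to $\ell(\eta)$ as $\xi\to\infty$, uniformly for bounded $\eta$. We claim that
\begin{equation}\label{model}
\varepsilon^2F(\varepsilon s\nu+t\tau)=\varepsilon^2\sum_{\beta\in\Z^2,\ \xi>0}\xi e^{\varepsilon s\xi}\,\frac{e^{\eta t}}{\ell(\eta)}+o(1).
\end{equation}
For $(s,t)$ in a compact set, the terms on both sides are bounded by $C\varepsilon^2\xi e^{-c\varepsilon\xi-c|\eta|}$. Those with $|\eta|>N$ contribute $O(e^{-cN})$, uniformly for $\varepsilon\le1$. In the strip $|\eta|\le N$, the terms with bounded $\xi$ contribute $O(\varepsilon^2)$, and the ratio of corresponding terms tends to $1$ as $\xi\to\infty$. This proves \eqref{model}.

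The summand in \eqref{model}, extended by zero to $\xi\le0$, is continuous and decays exponentially. By Poisson summation, the main term equals the absolutely convergent series
\[
\sum_{k\in\Z^2}\frac{\varepsilon^2}{(\varepsilon s+2\pi i\,k\cdot\nu)^2}\,\kappa(t+2\pi i\,k\cdot\tau).
\]
Its terms are bounded by $C(1+|k\cdot\nu|)^{-2}e^{-c|k\cdot\tau|}$ for $\varepsilon\le1$. Dominated convergence finishes the proof.
\end{proof}

\begin{proposition}\label{noflat}
If $S$ is constant, then $L(\nu)=0$ for every unit vector $\nu\in Q$.
\end{proposition}

\begin{proof}
Suppose that $L>0$, so that $\nu$ is admissible.

Assume first that $\nu$ is irrational. By Proposition \ref{extension} and the density of $\R\tau$ modulo $2\pi\Z^2$, some point $T\tau$ is regular. Thus $F(-\varepsilon\nu+iT\tau)$ stays bounded as $\varepsilon\to0$. But here $\kappa_\nu=\kappa$, and Lemma \ref{flatlimit} gives $\varepsilon^2F(-\varepsilon\nu+iT\tau)\to\kappa(iT)>0$. This is a contradiction.

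Otherwise, $\{2\pi k\cdot\tau:k\in\Z^2,\ k\cdot\nu=0\}=P\Z$ for some $P>0$. By Poisson summation,
\[
\kappa_\nu(t)=\frac{2\pi}P\sum_{j\in\Z}\frac{e^{2\pi jt/P}}{\ell(2\pi j/P)} .
\]
Put $\log|\zeta|^2=2\pi t/P$, and let $A\subset\C$ be the annulus defined by $|t|<L$. The squared norm of $\zeta^{j-1}$ in $L^2(A)$ is a fixed multiple of $\ell(2\pi j/P)$. Hence $\kappa_\nu(t)$ is a constant multiple of $|\zeta|^2K_A(\zeta)$, where $K_A$ is the Bergman kernel of $A$.

The functions $\log(\varepsilon^2F(\varepsilon s\nu+t\tau))$ all satisfy \eqref{scalar} with the same constant $S$. For real $(s,t)$ they converge, with all derivatives, to
\[
-2\log(-s)+\log\kappa_\nu(t),
\]
whose Hessian is positive definite. Passing to the limit gives $S=-1+S_A$, where $S_A$ is the scalar curvature of the Bergman metric of $A$. So this complete metric has constant curvature. By Lu's theorem \cite{Lu}, a bounded domain whose Bergman metric is complete and has constant holomorphic sectional curvature is biholomorphic to the ball. An annulus is not biholomorphic to the disk, so we again have a contradiction.
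\end{proof}

\begin{proof}[Proof of Theorem \ref{regularity}]
Suppose that $S$ is constant and $\Omega$ is not a bidisk. By Proposition \ref{noflat} and Lemma \ref{choice}, there is an irrational admissible $\nu$ with $L(\nu)=0$. Proposition \ref{extension} provides a regular point. By Proposition \ref{analytic}, the function $p(\lambda)=h(\nu+\lambda\tau)$ is real analytic near $0$. Admissibility gives $p''(0)>0$.

The point of $\partial G$ with outer normal $\nu+\lambda\tau$ is
\[
(p(\lambda)-\lambda p'(\lambda))\,\nu+p'(\lambda)\,\tau .
\]
Thus $\partial G$ is a real analytic curve of positive curvature near $0$. In the local coordinates $\log z_j$, the domain $\Omega$ is the tube over $\frac12G$. Hence $\partial\Omega$ is real analytic and strongly pseudoconvex at the corresponding points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ball and the bidisk are homogeneous, so $J$ is constant on them and their Bergman metrics are Einstein.

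Conversely, suppose that $R_{j\bar k}=\mu\,g_{j\bar k}$ for a constant $\mu$, and that $\Omega$ is not a bidisk. By Theorem \ref{regularity}, $\Omega$ has a smooth strongly pseudoconvex boundary point. Proposition \ref{limits} gives $\mu=-1$, so $\log J$ is pluriharmonic. It is also invariant under the torus action. Since $0\in\Omega$, the mean value property shows that it is constant. By Proposition \ref{limits} again, $J\equiv9\pi^2/2$. Proposition \ref{moment} now shows that $\Omega$ is the unit ball after a scaling of the coordinates.
\end{proof}

\begin{proof}[Proof of Corollary \ref{csc}]
By \cite[Theorem 1.5]{EG}, if a pseudoconvex domain in $\C^n$, $n\ge2$, has a smooth strongly pseudoconvex boundary point and its Bergman metric is extremal, then that metric is Einstein. A metric of constant scalar curvature is extremal. So if $S$ is constant and $\Omega$ is not a bidisk, Theorem \ref{regularity} shows that the Bergman metric is Einstein, and Theorem \ref{main} applies.
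\end{proof}

\end{document}
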